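\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\FHP}{\mathrm{FHP}}
\newcommand{\FV}{\mathrm{FV}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\nf}{\mathrm{nf}_\beta}
\newcommand{\I}{\mathbf{I}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Hp}{\mathcal{H}^{+}}
\newcommand{\Hs}{\mathcal{H}^{*}}
\newcommand{\leta}{\boldsymbol{\lambda\eta}}
\newcommand{\eqb}{=_{\beta}}
\newcommand{\eqbe}{=_{\beta\eta}}

\title{Heads and Invertibility in Lambda Calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bucciarelli, De Faveri, Manzonetto and Salibra proved that, in every $\lambda$-theory between $\leta$ and Morris' theory $\Hp$, the invertible terms are the finite hereditary permutations.
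We give a short elementary proof that assumes no earlier result on invertibility.
By B\"ohm's theorem, two terms that are mutually inverse in $\Hp$ are already so in $\leta$.
The case of $\leta$, due to Dezani-Ciancaglini, Bergstra and Klop, is then proved by induction on a $\beta$-normal form.
The induction rests on a cancellation lemma: if the substituted terms have free head variables, and none of these is free in the resulting normal form, then the substitution can be omitted.
\end{abstract}

\section{Introduction}

Composition turns the terms of the $\lambda$-calculus into a semigroup, a point of view that goes back to Church~\cite{Church}.
Which terms have a two-sided inverse depends on the $\lambda$-theory in which one computes.
For the theory $\leta$ of $\beta\eta$-conversion they are the \emph{finite hereditary permutations} ($\FHP$).
Dezani-Ciancaglini~\cite{D76} proved this for normalisable terms, and Bergstra and Klop~\cite{BK80} removed the restriction.
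Bergstra and Klop also showed that in the greatest sensible theory $\Hs$ one must add the hereditary permutations with an infinite B\"ohm tree.

Between $\leta$ and $\Hs$ lies Morris' theory $\Hp$, which equates two terms when they normalise in the same contexts~\cite{Morris}.
Bucciarelli, De Faveri, Manzonetto and Salibra~\cite{BDMS} recently proved that $\FHP$ is the set of invertible terms of every theory $\T$ with $\leta\subseteq\T\subseteq\Hp$, thereby confirming a conjecture of Barendregt~\cite[p.~547]{B84}.
Their proof approaches $\Hp$ from above.
It starts from the Bergstra--Klop theorem for $\Hs$ and from the description of $\Hs$ by B\"ohm trees up to infinite $\eta$-expansion, and combines them with a coinductive study of an inverse monoid of infinite trees.

We approach $\Hp$ from below.
One side of each equation that defines an inverse is a normal form, so B\"ohm's theorem transfers these equations from $\Hp$ to $\leta$.
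This already reduces the result of~\cite{BDMS} to that of~\cite{D76,BK80}, but it leaves the work to the latter, and so we also give a short proof for $\leta$.
Given two mutually inverse terms, we match the arguments of their head normal forms by looking at head variables.
The obstacle to an induction is that the equations obtained for a matched pair involve all the other arguments, as well as the original terms, none of which is known to be normalisable.
A cancellation lemma removes all of these at once.
Each matched pair is then again a pair of mutually inverse terms, and its composite has a smaller normal form.

The resulting proof uses no B\"ohm trees, coinduction or semigroup theory.
Its prerequisites are the four textbook facts collected in Theorem~\ref{thm:facts}, and the main result is Theorem~\ref{thm:main}.

\section{Preliminaries}

Our notation is that of~\cite{B84,BDMS}.
Terms may be open and are taken up to renaming of bound variables.
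We write $\FV(P)$ for the set of free variables of $P$, and $\nf(P)$ for its $\beta$-normal form when there is one.
We put $\I=\lambda x.x$ and $\Omega=(\lambda x.xx)(\lambda x.xx)$.
A substitution $\sigma=[P_1/x_1,\ldots,P_n/x_n]$ is simultaneous and capture-free, and $\dom(\sigma)=\{x_1,\ldots,x_n\}$.
A \emph{head normal form} (hnf) is a term $\lambda z_1\ldots z_n.vP_1\cdots P_m$, and $v$ is its \emph{head variable}.
A term is \emph{solvable} if it $\beta$-reduces to a hnf.

\paragraph{Theories}
A \emph{$\lambda$-theory} is a congruence on terms that contains $\eqb$; in particular it is closed under substitution.
It is \emph{consistent} if it distinguishes two terms, \emph{extensional} if it contains $\leta$, and \emph{semisensible} if every term that it equates with a solvable term is solvable.
We have $\Hp\vdash P=Q$ when, for each context $C[\,]$, either both or neither of $C[P]$ and $C[Q]$ have a $\beta$-normal form.

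\begin{theorem}\label{thm:facts}
The following hold.
\begin{enumerate}
\item Both $\beta$- and $\beta\eta$-reduction are confluent \emph{\cite[\S\S3.2--3.3]{B84}}.
\item If $P\sigma$ is solvable, then so is $P$ \emph{\cite[\S8.3]{B84}}.
\item A term has a $\beta$-normal form iff it has a $\beta\eta$-normal form \emph{\cite[\S15.1]{B84}}.
\item No consistent $\lambda$-theory equates two distinct $\beta\eta$-normal forms \emph{(B\"ohm~\cite{Bohm}, \cite[\S10.4]{B84})}.
\end{enumerate}
\end{theorem}

By (1), hnfs can be compared componentwise.
Two $\beta$-convertible hnfs have the same abstractions, the same head variable and the same number of arguments, and corresponding arguments are $\beta$-convertible.
Similarly, $xP_1\cdots P_m\eqbe yQ_1\cdots Q_n$ implies $x=y$, $m=n$ and $P_i\eqbe Q_i$ for all $i$.
The theory $\Hp$ is extensional by (3), and it is consistent because it distinguishes $\I$ from $\Omega$.

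\paragraph{Hereditary permutations}
Let $S_n$ be the group of permutations of $\{1,\ldots,n\}$, for $n\ge0$.

\begin{definition}
The sets $\FHP(x)$, where $x$ ranges over variables, are defined inductively: $P\in\FHP(x)$ if
\[
P\eqb\lambda x_1\ldots x_n.xP_1\cdots P_n,
\]
where $x,x_1,\ldots,x_n$ are distinct, $\pi\in S_n$, and $P_i\in\FHP(x_{\pi i})$ for $1\le i\le n$.
We write $M\in\FHP$ if $M\eqb\lambda x.P$ for some $P\in\FHP(x)$.
\end{definition}

This agrees with the definition by B\"ohm trees in~\cite{BDMS}, since a finite B\"ohm tree without $\bot$ is just a $\beta$-normal form.
Every member of $\FHP$ has a closed $\beta$-normal form.

\paragraph{Invertibility}
Let $M\circ N:=\lambda x.M(Nx)$, with $x$ fresh.
We call $M$ \emph{$\T$-invertible} if there is a term $N$ such that $\T\vdash M\circ N=\I$ and $\T\vdash N\circ M=\I$.

\section{Heads}

In this section we follow free head variables through substitutions.

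\begin{definition}
A term $P$ \emph{has head} $v$ if $P\eqb\lambda z_1\ldots z_n.vP_1\cdots P_m$ with $v\notin\{z_1,\ldots,z_n\}$.
\end{definition}

By confluence, a term $P$ has at most one head, and this head belongs to $\FV(P)$.
An unsolvable term has no head, and neither has a hnf whose head variable is bound.

\begin{lemma}\label{lem:heads}
Let $P,M$ be terms and $\sigma$ a substitution.
\begin{enumerate}
\item If $P$ has head $v$ and $v\sigma$ has head $z$, then $P\sigma$ has head $z$.
\item If $P\sigma$ has head $z\notin\FV(P)$, then $P$ has a head, which lies in $\dom(\sigma)$.
\item If $P\eqbe z$, then $P$ has head $z$, and $\nf(P)$ exists and has $z$ as its only free variable.
\item If $Mx$ has head $x\notin\FV(M)$, then $M\eqb\lambda x.Mx$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $P\sigma\eqb\lambda\vec z.(v\sigma)(P_1\sigma)\cdots(P_m\sigma)$ with $\vec z$ fresh.
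Applying a term to arguments and abstracting fresh variables both preserve its head.

(2) By Theorem~\ref{thm:facts}(2), $P$ has a hnf.
Its head variable $v$ is free, or else $P\sigma$ would have no head.
If $v\notin\dom(\sigma)$, then (1) gives $z=v\in\FV(P)$, a contradiction.

(3) By Theorem~\ref{thm:facts}(3), $E:=\nf(P)$ exists.
Write $E=\lambda\vec z.v\vec E$ with $\vec z$ fresh.
Then $v\vec E\eqbe z\vec z$, so $v=z$.
Moreover, $E$ $\beta\eta$-reduces to $z$.
Since $\eta$-steps preserve $\beta$-normality and the set of free variables, $\FV(E)=\{z\}$.

(4) It suffices that $M$ $\beta$-reduces to an abstraction.
Otherwise every $\beta$-reduct of $Mx$ has the form $M'x$ with $x\notin\FV(M')$, and no such term is a hnf with head $x$.
\end{proof}

The next lemma is our main tool.

\begin{lemma}[Cancellation]\label{lem:cancel}
Let $P\sigma\eqb E$, where $E$ is a $\beta$-normal form.
Suppose that, for every $v\in\dom(\sigma)$, the term $v\sigma$ has a head that is not in $\FV(E)$.
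Then $P\eqb E$.
\end{lemma}

\begin{proof}
By induction on $E$.
By Theorem~\ref{thm:facts}(2), $P\eqb\lambda\vec z.vP_1\cdots P_m$, and we take $\vec z$ fresh for $\sigma$.
If $v\in\dom(\sigma)$, then by Lemma~\ref{lem:heads}(1) the head of $v\sigma$ is the head of $E$, against the hypothesis.
Hence $P\sigma\eqb\lambda\vec z.v(P_1\sigma)\cdots(P_m\sigma)$, and so $E=\lambda\vec z.vE_1\cdots E_m$ with $P_i\sigma\eqb E_i$.
As $\FV(E_i)\subseteq\FV(E)\cup\{\vec z\}$, the induction hypothesis gives $P_i\eqb E_i$ for all $i$.
\end{proof}

It matters that the substituted terms have heads: $(vz)[\I/v]\eqb z$, but $vz\neq_\beta z$.

\section{Heads and invertibility in $\lambda$-calculus}

\subsection{Inverse pairs and the theory $\leta$}

We express composition by substitution, thinking of $A$ as $Mx$ and of $B$ as $Ny$.

\begin{proposition}\label{prop:pair}
Let $x,y$ be distinct variables, and let $A,B$ be terms with $y\notin\FV(A)$ and $x\notin\FV(B)$.
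If
\[
A[B/x]\eqbe y\qquad\text{and}\qquad B[A/y]\eqbe x,
\]
then $A\in\FHP(x)$ and $B\in\FHP(y)$.
\end{proposition}

\begin{proof}
By induction on the size of $E:=\nf(A[B/x])$.
By Lemma~\ref{lem:heads}(2,3), $E$ exists, $A$ has head $x$ and $B$ has head $y$.
After $\beta$-reducing $A$ and $B$ we may assume that
\[
A=\lambda x_1\ldots x_n.xA_1\cdots A_m,\qquad
B=\lambda y_1\ldots y_p.yB_1\cdots B_q,
\]
where $x_1,x_2,\ldots$ and $y_1,y_2,\ldots$ are distinct fresh variables.
To align the two terms, put $A_{m+h}:=x_{n+h}$ and $B_{q+h}:=y_{p+h}$ for $h\ge1$.
With $l:=\max\{m,p\}$, $k:=n+l-m$ and $r:=q+l-p$, we have
\begin{equation}\label{eq:applied}
Ax_1\cdots x_k\eqb xA_1\cdots A_l,\qquad By_1\cdots y_l\eqb yB_1\cdots B_r.
\end{equation}
None of $y,y_1,y_2,\ldots$ is free in any $A_i$, and none of $x,x_1,x_2,\ldots$ is free in any $B_j$.

\smallskip\noindent\emph{Comparing arguments.}
Let $\sigma$ substitute $A_i[B/x]$ for $y_i$, for $1\le i\le l$. Then
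\[
A[B/x]=\lambda x_1\ldots x_n.B(y_1\sigma)\cdots(y_m\sigma)
\eqb\lambda x_1\ldots x_k.y(B_1\sigma)\cdots(B_r\sigma),
\]
where, if $m<p$, the unused binders of $B$ have been renamed to $x_{n+1},\ldots,x_k$.
Applied to $x_1,\ldots,x_k$, this term is $\beta\eta$-equal to $yx_1\cdots x_k$.
Hence $r=k$ and
\begin{equation}\label{eq:B}
B_j\sigma\eqbe x_j\qquad(1\le j\le k).
\end{equation}
In particular $E=\lambda x_1\ldots x_k.yE_1\cdots E_k$, where $E_j:=\nf(B_j\sigma)$.
Now let $\tau$ substitute $B_j[A/y]$ for $x_j$, for $1\le j\le k$.
By \eqref{eq:applied},
\[
xy_1\cdots y_l\eqbe B[A/y]\,y_1\cdots y_l\eqb A(x_1\tau)\cdots(x_k\tau)\eqb x(A_1\tau)\cdots(A_l\tau),
\]
and therefore
\begin{equation}\label{eq:A}
A_i\tau\eqbe y_i\qquad(1\le i\le l).
\end{equation}

\smallskip\noindent\emph{Matching heads.}
By \eqref{eq:B}, \eqref{eq:A} and Lemma~\ref{lem:heads}(2,3), each $B_j$ with $j\le k$ has a head $y_{\rho j}$ with $\rho j\le l$, and each $A_i$ with $i\le l$ has a head $x_{\pi i}$ with $\pi i\le k$.
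By Lemma~\ref{lem:heads}(1), $y_i\sigma$ has head $x_{\pi i}$, and so $B_j\sigma$ has head $x_{\pi\rho j}$.
Thus $\pi\rho j=j$ by \eqref{eq:B}.
In the same way $\rho\pi i=i$ by \eqref{eq:A}.
Hence $l=k$, $\pi\in S_k$ and $\rho=\pi^{-1}$.

\smallskip\noindent\emph{Cancelling.}
Fix $i\le k$ and let $j:=\pi i$.
Let $\sigma'$ substitute $B$ for $x$, and $y_h\sigma$ for $y_h$ whenever $h\le k$ and $h\neq i$.
Since $x$ is not free in $B_j$ and no $y_h$ is free in $A_i$,
\[
(B_j[A_i/y_i])\,\sigma'=B_j\sigma\eqb E_j.
\]
The terms substituted by $\sigma'$ have heads $y$ and $x_{\pi h}$ with $h\ne i$, whereas $\FV(E_j)=\{x_j\}$ by Lemma~\ref{lem:heads}(3).
So Lemma~\ref{lem:cancel} removes $\sigma'$.
The same argument applies to \eqref{eq:A}, and we obtain
\[
B_j[A_i/y_i]\eqb E_j\eqbe x_j,\qquad A_i[B_j/x_j]\eqbe y_i.
\]
As $E_j$ is smaller than $E$, the induction hypothesis applies with $(B_j,A_i,y_i,x_j)$ in place of $(A,B,x,y)$.
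It gives $B_j\in\FHP(y_{\rho j})$ and $A_i\in\FHP(x_{\pi i})$.

\smallskip
Finally, $k=l=r$ means that $m=n$ and $q=p$.
For $n<i\le k$ we have $A_i=x_i$, so $\pi$ restricts to an element of $S_n$; likewise $\rho$ restricts to an element of $S_p$.
Therefore $A\in\FHP(x)$ and $B\in\FHP(y)$.
\end{proof}

The converse is the usual computation.

\begin{lemma}\label{lem:easy}
Every $F\in\FHP$ has a closed inverse modulo $\leta$.
\end{lemma}

\begin{proof}
By induction on the size of $\nf(F)$.
We have $F\eqb\lambda xx_1\ldots x_n.x(F_1x_{\pi1})\cdots(F_nx_{\pi n})$, where $\pi\in S_n$ and the $F_i\in\FHP$ are smaller closed normal forms.
Let $G_i$ be a closed inverse of $F_i$, let $\rho:=\pi^{-1}$, and put $G:=\lambda yy_1\ldots y_n.y(G_{\rho1}y_{\rho1})\cdots(G_{\rho n}y_{\rho n})$.
Then
\begin{align*}
F\circ G&\eqb\lambda yx_1\ldots x_n.y\,(G_{\rho1}(F_{\rho1}x_1))\cdots(G_{\rho n}(F_{\rho n}x_n))\eqbe\I,\\
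G\circ F&\eqb\lambda xy_1\ldots y_n.x\,(F_1(G_1y_1))\cdots(F_n(G_ny_n))\eqbe\I.\qedhere
\end{align*}
\end{proof}

\subsection{Invertible terms and the theory $\Hp$}

One observation separates us from the main theorem.

\begin{lemma}\label{lem:transfer}
If $\Hp\vdash P=z$ for a variable $z$, then $P\eqbe z$.
\end{lemma}

\begin{proof}
The empty context shows that $P$ has a $\beta$-normal form, and hence a $\beta\eta$-normal form $Q$.
As $\Hp$ is extensional, $\Hp\vdash Q=z$.
As it is consistent, $Q$ is $z$ by Theorem~\ref{thm:facts}(4).
\end{proof}

This is our only use of B\"ohm's theorem.
Appendix~\ref{app} proves the lemma without it.

\begin{theorem}\label{thm:main}
Let $\T$ be a $\lambda$-theory with $\leta\subseteq\T\subseteq\Hp$.
A term $M$ is $\T$-invertible iff $M\in\FHP$.
\end{theorem}

\begin{proof}
If $M\in\FHP$, apply Lemma~\ref{lem:easy}.
Conversely, let $N$ be an inverse of $M$ modulo $\T$, and let $x,y$ be distinct fresh variables.
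Then $\Hp\vdash M(Ny)=y$ and $\Hp\vdash N(Mx)=x$.
By Lemma~\ref{lem:transfer} both equations hold in $\leta$.
Proposition~\ref{prop:pair}, with $A:=Mx$ and $B:=Ny$, gives $Mx\in\FHP(x)$.
By Lemma~\ref{lem:heads}(4), $M\eqb\lambda x.Mx$, so $M\in\FHP$.
\end{proof}

\subsection{Invertible terms without extensionality}

In~\cite{BDMS} the main theorem comes with a companion statement on non-extensional theories.
This too can be read off from heads.

\begin{lemma}\label{lem:semi}
Let $\T$ be semisensible. If $\T\vdash P=Q$ and $Q$ has head $z$, then $P$ has head $z$.
\end{lemma}

\begin{proof}
A term $R$ has head $z$ iff $R$ is solvable and $R[\Omega/z]$ is not.
\end{proof}

\begin{proposition}
Let $\T$ be semisensible and not extensional.
A term $M$ is $\T$-invertible iff $M\eqb\I$.
\end{proposition}

\begin{proof}
The theory $\T$ equates no variable $z$ with an abstraction $L$.
Otherwise $L\eqb\lambda u.Lu$, with $u$ fresh, would give $\T\vdash z=\lambda u.zu$, and $\T$ would be extensional.

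Let $N$ be an inverse of $M$, and put $A:=Mx$ and $B:=Ny$ with $x,y$ distinct and fresh.
Then $\T\vdash A[B/x]=y$ and $\T\vdash B[A/y]=x$.
By Lemmas~\ref{lem:semi} and~\ref{lem:heads}(2), $A$ has head $x$ and $B$ has head $y$.
By the first paragraph their hnfs are not abstractions, so $A\eqb xA_1\cdots A_m$ and $B\eqb yB_1\cdots B_q$.
Hence $\T\vdash y=yP_1\cdots P_{q+m}$ for some terms $P_i$.
Substituting $L:=\lambda u_1\ldots u_{q+m}.z$ for $y$ gives $\T\vdash L=z$, which forces $q+m=0$.
Thus $Mx\eqb x$, and $M\eqb\I$ by Lemma~\ref{lem:heads}(4).
The converse is clear.
\end{proof}

\section{Related and further work}

Theorem~\ref{thm:main} is due to Bucciarelli, De Faveri, Manzonetto and Salibra~\cite{BDMS}, and its case $\T=\leta$ to Dezani-Ciancaglini, Bergstra and Klop~\cite{D76,BK80}.
Our contribution is the proof: the transfer from $\Hp$ to $\leta$, and the use of cancellation to make Proposition~\ref{prop:pair} its own induction hypothesis.
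The structure theory of inverse monoids in~\cite{BDMS} is of independent interest, and we neither use nor reprove it.

Reading a permutation off the head variables is a classical idea, as is the inverse in Lemma~\ref{lem:easy}; see~\cite{D76,BK80} and~\cite[\S21.2]{B84}.
Lemma~\ref{lem:cancel} is a variant of the Genericity Lemma~\cite[\S14.3]{B84}, in which terms with a forbidden head take the place of unsolvable terms.
It can be derived from that lemma by the familiar device of substituting $\Omega$ for the unwanted heads.
The direct induction on the normal form follows Takahashi's proof of genericity~\cite{Tak}.

The closest recent argument is Altenkirch's~\cite{Alt}, for the simply typed calculus.
He also descends through both terms at once, with a typed form of Lemma~\ref{lem:heads}(1,2), and detects stray variables through their heads.
His descent carries four parameter substitutions.
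He eliminates them by showing first that no bound variable is erased and then, by counting occurrences, that none is copied.
Normal forms and termination come from the types.
In our proof the parameters are cancelled as soon as they appear, and normalisability is part of the conclusion.

Our argument uses the bound $\T\subseteq\Hp$ only through Lemma~\ref{lem:transfer}.
It therefore covers every consistent extensional theory in which all terms equal to a variable are normalisable.
It does not decide the conjecture of~\cite{BDMS} that some theory between $\Hp$ and $\Hs$ has more invertible terms than the former and fewer than the latter.

\appendix
\section{A direct proof of Lemma~\ref{lem:transfer}}\label{app}

The main text does not depend on this appendix.
It shows that the case of B\"ohm's theorem used there is a small one, by specialising B\"ohm's own argument~\cite{Bohm}.

The theory $\Hp$ is semisensible, because substitution and application can turn any solvable term into $\I$, while they keep an unsolvable term unsolvable~\cite[\S8.3]{B84}.
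So Lemma~\ref{lem:semi} applies to it.
Fix $s$ larger than the size of $\nf(P)$, and let $D:=\lambda u_1\ldots u_sw.wu_1\cdots u_s$.
We prove the following by induction on the $\beta$-normal forms $F$ of size less than $s$:
\begin{quote}
if $\theta$ substitutes $D$ for some variables and $\Hp\vdash F\theta=z$ for a variable $z$, then $F\eqbe z$.
\end{quote}
The lemma is the case where $F=\nf(P)$ and $\theta$ is empty.

Write $F=\lambda z_1\ldots z_k.vF_1\cdots F_l$ with the $z_i$ fresh, and note that $k,l<s$.
By Lemma~\ref{lem:semi}, $F\theta$ has head $z$.
Since $D$ applied to $l$ arguments has no head, $v\notin\dom(\theta)$ and $v=z$.
Apply both sides of $F\theta=z$ to $z_1,\ldots,z_k$ and substitute $D$ for $z$.
Writing $\theta'$ for the extension of $\theta$ by $[D/z]$, we get
\[
\Hp\vdash D(F_1\theta')\cdots(F_l\theta')=Dz_1\cdots z_k.
\]
Applied to fresh variables $w_0,\ldots,w_s$, the two sides have heads $w_{s-l}$ and $w_{s-k}$, so $k=l$ by Lemma~\ref{lem:semi}.
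Applied instead to $s-k$ variables and then to $\lambda u_1\ldots u_s.u_i$, they give $\Hp\vdash F_i\theta'=z_i$.
By the induction hypothesis $F_i\eqbe z_i$ for all $i\le k$, and hence $F\eqbe z$. \qed

\end{document}
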